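# The Infrared Fixed Point for an Arbitrary Superpotential and its Implications for the Soft Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the infrared quasi-fixed point of the top Yukawa coupling, the universal MSSM spectrum depends on only two supersymmetry breaking parameters. We prove that, at one loop, the same reduction holds for the scalar masses and trilinear couplings of a softly broken gauge theory with any cubic superpotential, including arbitrary flavour mixing and phases. When the initial Yukawa couplings are scaled to infinity in any fixed direction, the low energy couplings converge and $A_0$ decouples. The soft terms are then explicit polynomials in the low energy couplings. We also prove that these limits are the only points at which $A_0$ decouples. For non-universal boundary conditions, the scalar sector remembers its initial values only through a generator of a global symmetry of the fixed point. We classify the fixed points of the MSSM with full $3\times3$ Yukawa matrices by four integers. For finite top, bottom and tau couplings we give the coefficient of $m_0^2$ with an analytical error bound that is uniform in the top coupling.

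## 1 Introduction

A Yukawa coupling that is large at the unification scale takes a low energy value almost independent of its initial one [1]. Carena and Wagner [2], building on Ref. [3], studied the consequences for the Minimal Supersymmetric Standard Model (MSSM) at $\tan\beta<10$, where only the top coupling matters. At the fixed point the trilinear parameter $A_0$ disappears from the relevant masses. Once electroweak breaking is imposed, the spectrum for a given top mass depends only on $m_0$ and $M_{1/2}$.

This result has been extended model by model. Kazakov and Moultaka [4], using the integrated forms of Ref. [5], established the screening of the initial soft terms in the flavour-diagonal top–bottom–tau system. Their fixed point is given through coupled integral equations. Codoban and Kazakov [6] proposed explicit approximations for that system and tested them numerically. The singlet extension was studied in Ref. [7]. Mambrini and Moultaka [8] showed that the argument of Ref. [4] does not carry over to general Yukawa sectors, because some couplings are driven to zero as their initial values grow. These works take the anomalous dimensions to be diagonal.

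More general statements exist for true fixed points, which are reached only after an infinite range of scales [9,10]. In particular, superconformal dynamics suppresses the scalar masses associated with broken flavour symmetries [11]. A quasi-fixed point is reached within a finite range, while several gauge couplings run, and those results do not cover it.

Here we treat the quasi-fixed point for an arbitrary superpotential, keeping all gauge couplings and all flavour mixing. Section 2 gives bounds that do not depend on the initial Yukawa couplings. Section 3 contains the main result, properties (a)–(d), which to our knowledge have not been established before in this generality. Section 4 applies it to the three-generation MSSM, and Section 5 deals with finite couplings. All statements concern the one-loop equations without thresholds. As in Refs. [2,4], the limit of infinite initial coupling is an idealization of those equations.

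## 2 Evolution of the Couplings and Mass Parameters

Consider $n$ chiral superfields with superpotential $\frac16Y^{ijk}\Phi_i\Phi_j\Phi_k$, trilinear soft couplings $h^{ijk}$, scalar mass matrix $m^2$ and gaugino masses $M_a$. We use
$$t=\frac1{16\pi^2}\ln\frac{M_{GUT}^2}{Q^2}\in[0,T],$$
and assume that the gauge couplings are finite on this interval. The theory is anomaly free and has at most one $U(1)$ factor, with charge matrix $q$. We take ${\rm Tr}(q\,m^2)=0$ initially, so that this trace vanishes at all scales.

All matrices below commute with the gauge group. For symmetric tensors $u,v$ and a matrix $X$, define
$$(X\cdot u)^{ijk}=X^i{}_pu^{pjk}+X^j{}_pu^{ipk}+X^k{}_pu^{ijp},\qquad (uv^\dagger)^i{}_j=u^{ikl}\,\overline{v^{jkl}} .$$
We write $\langle v,u\rangle=\overline{v^{ijk}}u^{ijk}$, $\|u\|^2=\langle u,u\rangle$ and $\|X\|^2={\rm Tr}X^\dagger X$. Expanding the indices gives
$$\langle v,X\cdot u\rangle=3\,{\rm Tr}(Xuv^\dagger),\qquad (X\cdot u)v^\dagger-u(X^\dagger\cdot v)^\dagger=[X,uv^\dagger]. \tag{1}$$

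The anomalous dimension is $\gamma=N-G$, where
$$N=\tfrac12YY^\dagger,\qquad (G,\,G_1,\,G_2)=2\sum_ag_a^2C_a\,(1,\,M_a,\,|M_a|^2).$$
The Casimir operators $C_a$ commute with all our matrices. We also introduce the linear operator
$$\mathcal LX=\tfrac14\left[(X\cdot Y)Y^\dagger+Y(X^\dagger\cdot Y)^\dagger\right].$$
In this notation the one-loop equations [12] are
$$\dot Y=-\tfrac12\gamma\cdot Y,\qquad \dot h=-\tfrac12\gamma\cdot h-\tfrac12(hY^\dagger)\cdot Y-G_1\cdot Y, \tag{2}$$
$$\frac{dm^2}{dt}=-\mathcal Lm^2-\tfrac12hh^\dagger+2G_2 . \tag{3}$$
Both $g_a^2$ and $M_a$ are proportional to $1/(1+b_ag_a^2(0)t)$.

We consider trilinear terms of the form $h(0)=X(0)\cdot Y(0)$, with $X(0)$ any complex matrix. Universality corresponds to $X(0)=A_0/3$. In the MSSM with invertible Yukawa matrices, every R-parity conserving $h(0)$ has this form. Equation (1) gives $(X\cdot Y)Y^\dagger=2\mathcal LX+[X,N]$. On inserting $h=X\cdot Y$ in Eq. (2) the commutators cancel, so that this ansatz is the solution when
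$$\dot X=-\mathcal LX-G_1 . \tag{4}$$

The same operator therefore governs the trilinear terms and the masses. By Eq. (1),
$${\rm Tr}(X^\dagger\mathcal LX)=\tfrac1{12}\left(\|X\cdot Y\|^2+\|X^\dagger\cdot Y\|^2\right)\ge0 . \tag{5}$$
Hence the propagator $\mathcal U(t,s)$ of $\dot X=-\mathcal LX$ has norm at most one for $t\geq s$. On diagonal matrices $\mathcal L$ reduces to the stability matrix of Ref. [10], where positivity was shown under an additional assumption.

We call a Hermitian $Z$ with $Z\cdot Y=0$ a *symmetry* of $Y$. It satisfies $\mathcal LZ=0$. Since Eq. (2) is covariant under $e^{i\theta Z}$, a symmetry at one scale is a symmetry at all scales.

### 2.1 An exact solution

Put $u=\gamma\cdot Y$. The definitions give $\mathcal L1=3N$ and $uY^\dagger=2\mathcal L\gamma$. They also give, for Hermitian $Z$,
$$\dot\gamma=-\mathcal L\gamma-\dot G,\qquad \dot{\mathcal L}Z=-\tfrac14\left[(Z\cdot Y)u^\dagger+u(Z\cdot Y)^\dagger\right]. \tag{6}$$
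For the second relation we used $(Z\cdot u)Y^\dagger=u(Z\cdot Y)^\dagger+[Z,uY^\dagger]$. The commutator is anti-Hermitian and cancels against its conjugate.

Define
$$\hat X=t\gamma-\tfrac13,\qquad \hat h=\hat X\cdot Y=tu-Y,\qquad \hat m^2=\tfrac13-\frac{d}{dt}(t^2\gamma). \tag{7}$$
Equation (6) implies $\ddot\gamma+\mathcal L\dot\gamma=\frac12uu^\dagger-\ddot G$, and hence
$$\Big(\frac d{dt}+\mathcal L\Big)\hat X=-\frac{d(tG)}{dt},$$
$$\Big(\frac d{dt}+\mathcal L\Big)\hat m^2=-N+2t\mathcal L\gamma-\tfrac12t^2uu^\dagger+\frac{d^2(t^2G)}{dt^2}=-\tfrac12\hat h\hat h^\dagger+\frac{d^2(t^2G)}{dt^2}.$$
For a common initial gaugino mass $M\equiv M_{1/2}$ one has $G_1=M\,d(tG)/dt$ and $2G_2=|M|^2d^2(t^2G)/dt^2$. Thus $X=M\hat X$ and $m^2=|M|^2\hat m^2$ solve the equations for any $Y$, with $A_0=-M$ and $m_0^2=|M|^2/3$. This is the matrix form of a solution known from modulus mediation, given in Ref. [13] for diagonal anomalous dimensions.

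### 2.2 Bounds independent of the initial Yukawa couplings

From now on, the constants $C$ and those implied by $O(\cdot)$ may depend on $n$, $T$, the gauge sector and the initial soft parameters $X(0)$, $m^2(0)$, $M_a(0)$. They never depend on $Y(0)$.

Let $\bar\kappa$ bound the operator $Y\mapsto G\cdot Y$ on $[0,T]$. Since $\langle Y,N\cdot Y\rangle=6{\rm Tr}N^2\geq 3\|Y\|^4/2n$, we have
$$\frac{d}{dt}\|Y\|^{-2}\ge\frac{3}{2n}-\bar\kappa\|Y\|^{-2},\qquad\text{so that}\qquad \|Y(t)\|^2\le\frac Ct . \tag{8}$$

For an infinitesimal variation $\delta Y$, Eq. (1) gives
$${\rm Re}\langle\delta Y,\delta(N\cdot Y)\rangle=3\,{\rm Tr}(\delta N)^2+3\,{\rm Tr}(N\,\delta Y\delta Y^\dagger)\ge0 .$$
This expresses the convexity of ${\rm Tr}N^2$. Integrating along the segment between two tensors shows that the cubic term in Eq. (2) cannot increase their distance. Any two solutions therefore obey
$$\|Y_1(t)-Y_2(t)\|\le e^{\bar\kappa T/2}\,\|Y_1(s)-Y_2(s)\|,\qquad 0<s\le t . \tag{9}$$

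Let $Y_\circ,X_\circ,m_\circ^2$ be the *reference solution*, which has the same initial values but $G=G_1=G_2=0$. We claim that
$$Y-Y_\circ=O(\sqrt t),\qquad X-X_\circ=O(t),\qquad m^2-m_\circ^2=O(t). \tag{10}$$

The first estimate follows from $d\|Y-Y_\circ\|/dt\le\bar\kappa\|Y\|/2$ and Eq. (8). Since $\mathcal L$ is quadratic in $Y$, it implies $\mathcal L-\mathcal L_\circ=O(1)$.

Because $\|\mathcal U\|\le1$, both $X$ and $X_\circ$ are bounded. Their difference obeys Eq. (4) with the additional bounded source $-(\mathcal L-\mathcal L_\circ)X_\circ$. This gives the second estimate.

Equation (5) gives $d\|X\|^2/dt\le-\|h\|^2/6+C$, so $\int_0^T\|h\|^2dt\le C$. Hence $m^2$ is bounded, and likewise $m_\circ^2$. Moreover $h=O(t^{-1/2})$ and $h-h_\circ=O(\sqrt t)$, so $hh^\dagger-h_\circ h_\circ^\dagger=O(1)$. All sources in the equation for $m^2-m_\circ^2$ are thus bounded, which gives the third estimate.

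## 3 Mass Parameter Correlations at the Fixed Point

The fixed points will be labelled by the gauge invariant solutions $y$ of the algebraic equation
$$N(y)\cdot y=y . \tag{11}$$
To each solution we associate the matrix
$$K=1-3N(y). \tag{12}$$
It is a symmetry of $y$. By Eq. (1), $N(y)$ is orthogonal to every symmetry, so $K$ is the orthogonal projection of the unit matrix on the symmetries of $y$.

The eigenvalues of $K$ are rational. Indeed, in a basis where $K$ is diagonal, the same argument identifies it with the projection of $(1,\dots,1)$ on a rational subspace. That subspace is defined by $z_i+z_j+z_k=0$ whenever $y^{ijk}\neq0$.

Our main result consists of the following properties.

**a)** For each solution $y$ of Eq. (11), Eq. (2) has exactly one solution $Y_f$ on $(0,T]$ with $Y_f-y/\sqrt t\to0$ as $t\to0$. We call it a fixed point. For any $Y_0\ne0$, the solution with $Y(0)=\lambda Y_0$ converges to a non-zero fixed point as $\lambda\to\infty$. The corresponding $y$ does not depend on the gauge couplings.

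**b)** In this limit, let $X(0)$, $m^2(0)$ and $M_a(0)$ be fixed but not necessarily universal. Then $h\to h_g$, the matrix $m^2$ stays bounded, and every limit point of $m^2$ has the form $m_g^2+Z$. Here $h_g$ and $m_g^2$ depend on no soft parameters other than the gaugino masses, and $Z$ is a scale independent symmetry of $Y_f$.

**c)** For universal boundary conditions, along any sequence of initial couplings for which $Y(T)\to Y_f(T)$,
$$\boxed{\;h\to M_{1/2}\,(t\,\gamma\cdot Y_f-Y_f),\qquad m^2\to m_0^2\,K+|M_{1/2}|^2\left[\frac{1-K}{3}-2t\gamma+t^2(\mathcal L\gamma+\dot G)\right],\;} \tag{13}$$
with $\gamma$ and $\mathcal L$ evaluated at $Y_f(t)$. These expressions contain neither $A_0$ nor any integral over scales.

**d)** Conversely, take universal boundary conditions and any sequence of initial couplings for which $Y(T)$ converges. If the coefficient of $A_0$ in $h(T)$ tends to zero, the limit of $Y(T)$ is $Y_f(T)$ for some solution of Eq. (11), possibly $y=0$.

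The form assumed for $h(0)$ cannot be dropped from (b). For the superpotential $y_1\Phi_1\Phi_2\Phi_3+y_2(\Phi_1^3+\Phi_2^3+\Phi_3^3)$, with soft terms $A_1y_1$ and $A_2y_2$, both $N$ and $hY^\dagger$ are proportional to the unit matrix. Hence $A_1-A_2$ does not run.

### 3.1 Yukawa couplings

We first prove (a). By scaling, the reference solution starting from $\lambda Y_0$ has the form $Y_\circ(t)=w(\tau)/\sqrt t$, where $\tau=\ln(\lambda^2t)$ and the function $w$ is independent of $\lambda$. It obeys
$$\frac{dw}{d\tau}=\tfrac12\big(w-N(w)\cdot w\big)=-\nabla\Big(\tfrac34{\rm Tr}N(w)^2-\tfrac14\|w\|^2\Big). \tag{14}$$
It is bounded for all $\tau$, by Eq. (8) with $\bar\kappa=0$.

Łojasiewicz's theorem [14] states that a bounded forward trajectory of the gradient flow of a real analytic function converges to a single critical point. Thus $w\to y$, a solution of Eq. (11). This limit is non-zero because $d\|w\|^2/d\tau\ge\|w\|^2-\frac32\|w\|^4$. This step is familiar from the theory of moment maps [15], of which $N$ is an example. The role of moment maps in supersymmetric flows was pointed out in Ref. [16].

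Let $Y_\lambda$ be the full solution. Applying Eq. (9) at a small time $s$, and then Eq. (10), we obtain
$$\|Y_\lambda(t)-Y_{\lambda'}(t)\|\le C\sqrt s+\frac{C}{\sqrt s}\,\big\|w(\ln\lambda^2s)-w(\ln\lambda'^2s)\big\| .$$
Let $\lambda,\lambda'\to\infty$ and then $s\to0$. It follows that $Y_\lambda$ converges, uniformly on compact subsets of $(0,T]$, to a solution $Y_f$. By Eq. (10),
$$\sqrt t\,Y_f(t)=y+O(t). \tag{15}$$
Uniqueness follows from Eq. (9) with $s\to0$. Every solution of Eq. (11) occurs, since $Y_0=y$ gives $w=y/\sqrt{1+e^{-\tau}}$. This proves (a).

If $Z$ is a symmetry of $y$, rotating $Y_f$ by $e^{i\theta Z}$ gives another solution satisfying Eq. (15). By uniqueness it equals $Y_f$. Hence **every symmetry of $y$ is a symmetry of $Y_f$**, even if it is broken by $Y_0$.

Suppose now that $N$ stays diagonal along the flow. Then the eigenvalues $\nu_i$ of $N(y)$ form the unique minimizer of $\sum_i\nu_i^2$ subject to
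$$\nu_i+\nu_j+\nu_k\ge1\quad\text{whenever } Y_0^{ijk}\ne0 .$$
They satisfy these constraints, since otherwise $w^{ijk}$ would grow without bound. Any other admissible $\nu'$ obeys $6\sum\nu_i\nu_i'=\langle y,\nu'\cdot y\rangle\ge\|y\|^2=6\sum\nu_i^2$, and so has a larger norm. A coupling for which the inequality is strict breaks $K$ and therefore vanishes in $Y_f$. This is the repulsive behaviour found in Ref. [8].

### 3.2 Non-universal soft terms

We turn to (b). In the reference solution $X_\circ=\xi(\tau)$ and $m_\circ^2=\sigma(\tau)$, where $\xi$ and $\sigma$ are independent of $\lambda$. With $\mathcal L_w$ built from $w$, they satisfy
$$\xi'=-\mathcal L_w\xi,\qquad \sigma'=-\mathcal L_w\sigma-\tfrac12(\xi\cdot w)(\xi\cdot w)^\dagger .$$
By Eq. (5), $\xi$ is bounded and $\|\xi\cdot w\|^2+\|\xi^\dagger\cdot w\|^2$ is integrable in $\tau$. Hence $\sigma$ is bounded. The inequality
$$(\|\sigma\|^2)'\le-\tfrac13\|\sigma\cdot w\|^2+C\|\xi\cdot w\|^2$$
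then shows that $\|\sigma\cdot w\|^2$ is integrable as well. These non-negative integrable functions have bounded derivatives, so they tend to zero. Consequently $\xi'$ and $\sigma'$ also tend to zero.

From any sequence $\lambda\to\infty$, extract a subsequence along which $X(T)$ and $m^2(T)$ converge, $\xi(\ln\lambda^2)\to Z_1$ and $\sigma(\ln\lambda^2)\to Z$. Since $\xi',\sigma'\to0$, we have $X_\circ(t)\to Z_1$ and $m_\circ^2(t)\to Z$ for every fixed $t>0$. The soft terms converge on $(0,T]$ to a solution along $Y_f$, and Eq. (10) gives
$$X=Z_1+O(t),\qquad m^2=Z+O(t). \tag{16}$$

The matrices $Z_1$, $Z_1^\dagger$ and $Z$ annihilate $y$, and hence $Y_f$. They lie in the kernel of $\mathcal L$, and $Z_1$ does not contribute to $h$. Therefore $X-Z_1$ and $m^2-Z$ solve Eqs. (3) and (4) along $Y_f$ and vanish at $t=0$. Since $\|\mathcal U\|\le1$, there is only one such solution. It gives
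$$h_g=-\Big[\int_0^t\mathcal U(t,s)\,G_1\,ds\Big]\cdot Y_f,\qquad m_g^2=\int_0^t\mathcal U(t,s)\big[2G_2-\tfrac12h_gh_g^\dagger\big]ds .$$
These do not depend on the subsequence, which proves (b).

### 3.3 Universal soft terms

For $G=0$, Eq. (7) gives a solution for any value of $M$, and $1-3tN$ solves the homogeneous equation. Choosing $M=-A_0$ and adding the appropriate multiple of $1-3tN$ to the masses yields the universal reference solution. By Eqs. (8) and (10), replacing $\sqrt t\,Y_\circ$ by $\sqrt t\,Y$ in it changes it only by $O(t)$. The full solution thus satisfies
$$X=\frac{A_0}3(1-3tN)+O(t),\qquad m^2=m_0^2(1-3tN)-|A_0|^2(tN-t^2\mathcal LN)+O(t), \tag{17}$$
uniformly in $Y(0)$.

If $Y(T)\to Y_f(T)$, then Eq. (8) and continuous dependence on the data give $Y\to Y_f$ on $(0,T]$. We now use Eq. (15) and the relation $\mathcal L_yN(y)=N(y)$, which follows from Eq. (11). They show that every limit point satisfies Eq. (16) with $Z_1=A_0K/3$ and $Z=m_0^2K$. Hence $h\to h_g$ and $m^2\to m_g^2+m_0^2K$.

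To find $h_g$ and $m_g^2$, choose $A_0=-M$ and $m_0^2=|M|^2/3$, for which Eq. (7) is exact. This gives $h_g=M\hat h$ and $m_g^2=|M|^2(\hat m^2-K/3)$. Together with Eq. (6), this proves (c).

For (d), let $P(t)=\mathcal U(t,0)1$, so that the coefficient of $A_0$ in $h$ is $P\cdot Y/3$. Pass to a subsequence along which $P(T)$ converges to a matrix $K'$, and let $Y$ denote the limiting trajectory. By hypothesis $K'$ is a symmetry of $Y(T)$, and hence of $Y(t)$ for all $t$. The limit of $P(t)$ is therefore the constant solution $K'$. Equation (17) then gives $tN=(1-K')/3+O(t)$. For $w=\sqrt t\,Y$ we have $K'\cdot w=0$, and so
$$\dot w=\frac{w-tN\cdot w}{2t}+\tfrac12G\cdot w=O(1).$$
Thus $w=y+O(t)$ for some $y$, with $N(y)=(1-K')/3$ and $K'\cdot y=0$. This $y$ solves Eq. (11), and $Y=Y_f$ by the uniqueness in (a). This proves (d).

## 4 Higgs and Sfermion Masses in the Three-Generation MSSM

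Let the initial Yukawa matrices be $\lambda$ times arbitrary complex $3\times3$ matrices $Y_u,Y_d,Y_e$, with rows labelled by the doublets. Let $n_{ud}$ be the dimension of the intersection of the column spaces of $Y_u$ and $Y_d$, and put
$$n_u={\rm rank}\,Y_u-n_{ud},\qquad n_d={\rm rank}\,Y_d-n_{ud},\qquad n_e={\rm rank}\,Y_e .$$
These four integers classify the couplings up to invertible linear redefinitions within each species of field. We show that they also determine the eigenvalues of $K$.

### 4.1 Classification of the fixed points

Write $S_s=y_sy_s^\dagger$ for $s=u,d,e$, and set $a=1-3{\rm Tr}S_u$ and $b=1-3{\rm Tr}S_d-{\rm Tr}S_e$. Equation (11) becomes
$$(3S_u+S_d)\,y_u=a\,y_u,\qquad(S_u+3S_d)\,y_d=b\,y_d,\qquad 3S_e\,y_e=b\,y_e .$$
Multiplying the first equation by $y_u^\dagger$ shows that $S_dS_u$ is Hermitian, so $S_u$ and $S_d$ commute. Their non-zero pairs of eigenvalues are
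$$\Big(\frac a3,\,0\Big),\qquad\Big(0,\,\frac b3\Big),\qquad\Big(\frac{3a-b}8,\,\frac{3b-a}8\Big), \tag{18}$$
with multiplicities given by the integers $n_u$, $n_d$, $n_{ud}$ of $y$. The matrix $S_e$ has $n_e$ eigenvalues $b/3$. Taking traces,
$$(8+8n_u+9n_{ud})\,a-3n_{ud}\,b=8,\qquad \big(8+8n_d+\tfrac83n_e+9n_{ud}\big)\,b-3n_{ud}\,a=8 . \tag{19}$$
This system has a unique solution. It is positive, with
$$\frac ab=\frac{8+8n_d+\frac83n_e+12n_{ud}}{8+8n_u+12n_{ud}} . \tag{20}$$
For $n_{ud}\geq1$ and three generations this ratio lies between $5/9$ and $11/5$, so the last pair in Eq. (18) is positive. Every possible set of integers is therefore realized by a solution of Eq. (11).

It remains to show that the integers cannot jump in the limit $\tau\to\infty$. By polar decomposition, the initial couplings are obtained by acting with $e^{Z(0)}$ on a solution $\tilde y$ with the same integers. Here $Z(0)$ is Hermitian and block diagonal in the species.

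Consider the reference solutions whose initial values are obtained from $\tilde y$ by $e^{\epsilon Z(0)}$, for $0\le\epsilon\le1$. Put $\partial_\epsilon Y=(Z+\Omega)\cdot Y$, with $Z$ Hermitian, $\Omega$ anti-Hermitian and $\Omega(0)=0$. Then $\partial_\epsilon N=2\mathcal LZ+[\Omega,N]$, and the linearized flow is solved by
$$\dot Z=-\mathcal LZ,\qquad\dot\Omega=\tfrac12[Z,N].$$
In particular $\|Z(t)\|\le\|Z(0)\|$. The solutions at $\epsilon=0$ and $\epsilon=1$ are related by the redefinition $R$ that solves $\partial_\epsilon R=(Z+\Omega)R$. The operator norms of $R$ and $R^{-1}$ are at most $e^{\|Z(0)\|}$ at all times. Along a subsequence $t\to\infty$, $R$ thus has an invertible limit, which maps $\tilde y$ to $y$. Hence $y$ has the same integers as the initial couplings.

### 4.2 Higgs sector

Equations (12), (18) and (19) give the coefficient of $m_0^2$ for every scalar. For the Higgs doublets, with $H_2$ coupled to the up quarks,
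$$K_{H_2}=3a-2,\qquad K_{H_1}=3b-2 .$$

| Couplings | $(n_{ud},n_u,n_d,n_e)$ | $K_{H_2}$ | $K_{H_1}$ |
|---|---|---|---|
| top only | (0,1,0,0) | $-1/2$ | $1$ |
| top and bottom, no mixing | (1,0,0,0) | $-2/7$ | $-2/7$ |
| top, bottom and tau, no mixing | (1,0,0,1) | $-20/61$ | $-32/61$ |
| top, bottom and tau, any non-zero mixing | (0,1,1,1) | $-1/2$ | $-5/7$ |
| three invertible matrices | (3,0,0,3) | $-100/89$ | $-112/89$ |

The first row reproduces Ref. [2], and the third agrees with Refs. [4,6]. The fourth shows that the flavour-diagonal limit is unstable against any misalignment between the doublets that couple to the top and to the bottom. By continuity, a small misalignment takes effect only at very large $\lambda$.

The tree level minimization conditions give, for $\tan\beta>1$,
$$|\mu|^2+\frac{M_Z^2}2=\frac{3b-2+(2-3a)\tan^2\beta}{\tan^2\beta-1}\,m_0^2+\dots,\qquad m_A^2+M_Z^2=\frac{3(b-a)}{|\cos2\beta|}\,m_0^2+\dots,$$
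where the dots stand for the $|M_{1/2}|^2$ terms supplied by Eq. (13). For given $\tan\beta$ and phase of $\mu$, each fixed point thus has a two-parameter spectrum. By Eq. (20), $m_A^2$ increases with $m_0^2$ precisely when
$${\rm rank}\,Y_u>{\rm rank}\,Y_d+\tfrac13\,{\rm rank}\,Y_e .$$

## 5 Finite Yukawa Couplings

Property (d) shows that the complete decoupling of $A_0$ is special. For example, the top fixed point has $y_b=0$ exactly, and a small bottom coupling brings $A_0$ back. We therefore also consider finite couplings, with universal and real soft terms.

Put $\tilde A=A_0+M$ and $v=P\cdot Y/3$. For any function $\varphi(t)$, Eq. (6) and $\dot P=-\mathcal LP$ give
$$\Big(\frac d{dt}+\mathcal L\Big)(\varphi\,\mathcal LP)=-\tfrac34\left[(\varphi u-\dot\varphi Y)\,v^\dagger+{\rm h.c.}\right]. \tag{21}$$
For $\varphi=t$ the tensor in parentheses is $\hat h$. Combining this with Eq. (7), the exact solution is
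$$h=M\hat h+\tilde Av,\qquad m^2=M^2\hat m^2+\Big(m_0^2-\frac{M^2}3\Big)P+\frac23\tilde AM\,t\,\mathcal LP+\tilde A^2W, \tag{22}$$
where $\dot W=-\mathcal LW-\frac12vv^\dagger$ and $W(0)=0$. The matrix $P$ thus fixes the coefficient of $m_0^2$ and all the trilinear couplings.

In the MSSM, $N=\sum_sN_s$ and, on block diagonal matrices, $\mathcal L=\sum_s\mathcal L_s$, with $s=u,d,e$. Moreover $G\cdot Y_s=\kappa_sY_s$, where
$$\kappa_u=\tfrac{16}3g_3^2+3g_2^2+\tfrac{13}{15}g_1^2,\qquad\kappa_d=\kappa_u-\tfrac25g_1^2,\qquad\kappa_e=3g_2^2+\tfrac95g_1^2 .$$
Define $f_s$ by $\dot f_s=1-\kappa_sf_s$ and $f_s(0)=0$. Up to the normalization of $t$, $f_u$ is the ratio $F/E$ of Ref. [2]. Set
$$\tilde P=1-3\sum_sf_sN_s .$$
Using $\dot N_s=-\mathcal L_sN+\kappa_sN_s$ and $\mathcal L_s1=3N_s$, we find
$$\Big(\frac d{dt}+\mathcal L\Big)\tilde P=3\sum_{s,r}(f_s-f_r)\,\mathcal L_sN_r . \tag{23}$$

Suppose first that all couplings present have the same $\kappa$. This holds for the quark sector if the hypercharge difference is neglected. Then $P=\tilde P$ and $fu-\dot fY=-v$, so Eq. (21) with $\varphi=f$ gives
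$$P=1-3fN,\qquad W=-\tfrac13f\,\mathcal LP .$$
In this case Eq. (22) is completely explicit, for any $\tan\beta$ and any quark mixing. For the top alone, with $r=6f_uy_t^2$, it gives $P_{H_2}=1-3r/2$ and $W_{H_2}=-r(1-r)/2$, as in Ref. [2].

In general, $\|P-\tilde P\|$ is bounded by the integral of the norm of the right-hand side of Eq. (23). We evaluate this bound for the diagonal couplings $y_t,y_b,y_\tau$, keeping all hypercharges. On the multiplets $(Q,U,D,L,E,H_1,H_2)$, whose dimensions are $(6,3,3,2,1,2,2)$,
$$\mathcal L_uN_d-\mathcal L_dN_u=y_t^2y_b^2\,(0,2,-2,0,0,-3,3),$$
$$\mathcal L_dN_e-\mathcal L_eN_d=y_b^2y_\tau^2\,(1,0,2,-3,-6,0,0).$$
Hence
$$\|P-\tilde P\|\le3\int_0^Ty_b^2\left(\sqrt{60}\,|f_u-f_d|\,y_t^2+\sqrt{72}\,|f_d-f_e|\,y_\tau^2\right)dt .$$

Take $T\le0.42$, $0.2\le g_1^2\le0.55$, $0.4\le g_2^2\le0.55$ and $0.4\le g_3^2\le1.5$. These ranges cover the usual running from $M_{GUT}$ to $M_Z$.

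For the first term, $d(y_t^{-2})/dt\ge6-\kappa_uy_t^{-2}$ gives $y_t^2\le1/(6f_u)$. From $0\le\kappa_u-\kappa_d\le0.22$ we obtain $0\le f_d-f_u\le(e^{0.22t}-1)f_u$, and $\int_0^T(e^{0.22t}-1)dt<0.0201$.

For the second term, $\kappa_d$ and $\kappa_e$ lie between $1.5$ and $10$. So $f_d$ and $f_e$ lie between the corresponding functions $(1-e^{-\kappa t})/\kappa$, whose integrals up to $0.42$ are approximately $0.0723$ and $0.0321$. This gives $\int_0^T|f_d-f_e|dt<0.041$.

Altogether,
$$\|P-\tilde P\|\le\big(\max y_b^2\big)\left(0.08+1.1\max y_\tau^2\right), \tag{24}$$
with the maxima taken along the trajectory. For instance, if $y_b\le0.5$ and $y_\tau\le0.3$, the coefficients of $m_0^2$ in $m_{H_2}^2$ and $m_{H_1}^2$ differ by less than $0.032$ from
$$1-9f_uy_t^2\qquad\text{and}\qquad1-9f_dy_b^2-3f_ey_\tau^2 ,$$
respectively. This holds for every value of the top coupling, up to its Landau pole. We have not derived a corresponding bound for $W$.

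## 6 Conclusions

We have extended the two-parameter description of the soft spectrum from the top quark fixed point to an arbitrary cubic superpotential. At one loop the following statements hold.

i) The quasi-fixed point exists in every direction of coupling space, including those in which some couplings are driven to zero.

ii) For universal boundary conditions the soft terms are given by Eq. (13). The coefficient of $m_0^2$ is a symmetry generator with rational charges. The parameter $A_0$ decouples completely at these points and at no others.

iii) Non-universal scalar masses, and trilinear terms of the form $X\cdot Y$, survive only through a symmetry generator of the fixed point.

iv) In the three-generation MSSM the coefficients of $m_0^2$ are determined by four integers. At finite third-generation couplings they are linear in the squared low energy couplings, up to the error in Eq. (24).

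We have not included two-loop or threshold effects, and we do not revise the bounds on the lightest Higgs mass given in Ref. [2]. The measured Higgs mass excludes the low $\tan\beta$ fixed point with the sub-TeV stops considered there. The results above assume neither small $\tan\beta$ nor a particular supersymmetry breaking scale.

## References

[1] C. T. Hill, Phys. Rev. D24 (1981) 691.

[2] M. Carena and C. E. M. Wagner, hep-ph/9407208.

[3] M. Carena, M. Olechowski, S. Pokorski and C. E. M. Wagner, Nucl. Phys. B419 (1994) 213; for equal top and bottom couplings, Nucl. Phys. B426 (1994) 269.

[4] D. Kazakov and G. Moultaka, Nucl. Phys. B577 (2000) 121, hep-ph/9912271.

[5] G. Auberson and G. Moultaka, Eur. Phys. J. C12 (2000) 331, hep-ph/9907204.

[6] S. Codoban and D. I. Kazakov, Eur. Phys. J. C13 (2000) 671, hep-ph/9906256.

[7] Y. Mambrini, G. Moultaka and M. Rausch de Traubenberg, hep-ph/0101237; R. B. Nevzorov and M. A. Trusov, hep-ph/0112301.

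[8] Y. Mambrini and G. Moultaka, hep-ph/0103270 and hep-ph/0112353.

[9] M. Lanzagorta and G. G. Ross, hep-ph/9507366; P. M. Ferreira, I. Jack and D. R. T. Jones, hep-ph/9506467.

[10] I. Jack and D. R. T. Jones, Phys. Lett. B443 (1998) 177, hep-ph/9809250.

[11] A. E. Nelson and M. J. Strassler, hep-ph/0104051.

[12] S. P. Martin and M. T. Vaughn, Phys. Rev. D50 (1994) 2282; see also Eqs. (3) and (4) of Ref. [10].

[13] K. Choi, K.-S. Jeong and K. Okumura, hep-ph/0504037, Eq. (3.4).

[14] S. Łojasiewicz, *Sur les trajectoires du gradient d'une fonction analytique*, Seminari di Geometria 1982–1983, Bologna (1984) 115; P.-A. Absil, R. Mahony and B. Andrews, SIAM J. Optim. 16 (2005) 531.

[15] F. Kirwan, *Cohomology of Quotients in Symplectic and Algebraic Geometry* (Princeton, 1984); L. Ness, Amer. J. Math. 106 (1984) 1281; E. Lerman, Enseign. Math. 51 (2005) 117.

[16] D. Green, Z. Komargodski, N. Seiberg, Y. Tachikawa and B. Wecht, arXiv:1005.3546.
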